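\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\hspace{5pt}}

\begin{document}

\begin{center}
{\Large\bf On Koopman groups with an $H$-theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a flow with zero entropy for which an injective Markov
operator turns the Koopman evolution of every density into a strictly
monotone approach to equilibrium in $L_2$. So the change of
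representation of Misra, Prigogine and Courbage does not require the
Kolmogorov property. In contrast, we show that the relative entropy of
all pairs of densities can be made monotone as well if and only if the
flow is a K-flow.
\end{abstract}

\medskip
\noindent AMS Subject Classification: 37A35, 37A10, 47D07, 82C03.

\medskip
\noindent Keywords: Koopman group, Markov operator, Lyapunov variable,
intrinsic randomness, K-flow, Reed--Muller code.

\section{Introduction}\label{S1}

Consider a measurable measure-preserving flow $(T_t)_{t\in\R}$ on a
standard probability space $(X,\mu)$ and its Koopman group on $L_2(X)$,
given by $U_tf=f\circ T_t$. By a density we mean a function
$\rho\in L_2(X)$ with $\rho\geq0$ and $\int\rho=1$. Since $U_t$ is
unitary, the distance from $U_t\rho$ to the equilibrium density $\one$
does not depend on $t$. Misra, Prigogine and Courbage \cite{MPC}
proposed to recover the second law of thermodynamics by a change of
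representation which maps densities to densities and loses no
information.

A bounded operator $\Lambda$ on $L_2(X)$ is a {\bf Markov operator} if
it preserves positivity and $\Lambda\one=\Lambda^*\one=\one$. We call a
Markov operator $\Lambda$ a {\bf $\Lambda$-transformation} for the flow
if it is injective, has dense range and satisfies the $H$-theorem
\begin{equation}\label{eH}
t\mapsto\|\Lambda U_t\rho-\one\|_2
\ \text{ is strictly decreasing and tends to $0$ as $t\to\infty$}
\end{equation}
for every density $\rho\neq\one$. Then $\Lambda^*\Lambda$ is a Lyapunov
variable in the sense of Misra \cite{Mis}, and the relation
$W_t\Lambda=\Lambda U_t$ defines a contraction semigroup
$(W_t)_{t\geq0}$ which converges to equilibrium. The flow is
{\bf intrinsically random} if $\Lambda$ can be chosen such that every
$W_t$ is a Markov operator.

A basic problem in this theory is how unstable a flow must be in order
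to admit such a change of representation. Mixing is necessary
\cite{Mis}, and it is sufficient that the flow is a K-flow \cite{GMC}.
These results leave the question whether the K-property is necessary.
Here a {\bf K-flow} is a flow such that $h(T_1,\xi)>0$ for every
non-trivial finite partition $\xi$, where $h$ is the Kolmogorov--Sinai
entropy. By \cite{RS} and \cite{Rud} this agrees with the definition by
increasing $\sigma$-algebras. The difficulty lies in the positivity of
$\Lambda$. Without it the problem is a spectral one, and every flow with
countable Lebesgue spectrum qualifies, for example a horocycle flow. All
flows for which we know an earlier construction of a
$\Lambda$-transformation are K-flows.

Our main theorem states that a $\Lambda$-transformation does not even
require positive entropy.

\begin{thm}\label{t1}
There exists a flow with zero entropy on a non-atomic standard
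probability space which has a self-adjoint $\Lambda$-transformation.
\end{thm}

For intrinsic randomness the answer is the opposite. We prove this under
a weaker assumption than the positivity of $W_t$. For densities $\rho$
and $\sigma$ let $D(\rho|\sigma)=\int\rho\log(\rho/\sigma)\,d\mu$ be
their relative entropy.

\begin{thm}\label{t2}
For every flow the next three conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The flow is a K-flow.
\item[\rm(ii)] The flow is intrinsically random.
\item[\rm(iii)] There exists an injective Markov operator $\Lambda$ such
that, for all densities $\rho$ and $\sigma$, the function
$t\mapsto D(\Lambda U_t\rho|\Lambda U_t\sigma)$ is non-increasing and
$\lim_{t\to\infty}\Lambda U_t\rho=\one$ in $L_2(X)$.
\end{itemize}
\end{thm}

The implication (i)$\Rightarrow$(ii) is the theorem of Goldstein, Misra
and Courbage mentioned above.

\begin{thm}[\cite{GMC}]\label{tGMC}
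Every K-flow has a $\Lambda$-transformation such that $W_t$ is a Markov
operator for all $t\geq0$.
\end{thm}

There are earlier results in the direction (ii)$\Rightarrow$(i).
Goodrich, Gustafson and Misra \cite{GGM} proved that the K-property is
necessary in the version of the theory where $\Lambda$ is replaced by a
coarse-graining projection. Vershik \cite{Ver} studied intertwinings
between automorphisms and Markov operators, and announced that the
stationary Markov shifts which occur there have the K-property. The
survey \cite{Bis}, Section~3.4, attributes to Gustafson the statement
that the transformation $\Lambda$ exists only for K-flows. We have not
seen the source quoted there. By Theorem~\ref{t1} such a statement needs
a hypothesis beyond (\ref{eH}), and Theorem~\ref{t2} provides one.

Section~\ref{S2} contains the short proof of Theorem~\ref{t2}. The
remaining sections are devoted to Theorem~\ref{t1}. On a Bernoulli shift
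one obtains an $H$-theorem by adding noise to the coordinates, with
strength increasing from left to right. In Section~\ref{S3} we imitate
this noise inside a Reed--Muller code of small rate. We use two ideas
from complexity theory: the probabilistic polynomials of Razborov
\cite{Raz}, and the use of minimal codewords as noise by Barak et
al.\ \cite{BGH}, which rests on the testing theorem of \cite{BKS}. The
point of our construction is that {\em every} Fourier coefficient of the
noise remains monotone. In Section~\ref{S4} we iterate it and pass to an
inverse limit.

\section{Relative entropy}\label{S2}

In this section $\Lambda$ is a Markov operator on $L_2(X)$. Partitions
are finite and have atoms of positive measure. We write $H(\xi)$ for the
entropy of a partition $\xi$. Set $\rho_B=\one_B/\mu(B)$ and
\[
I(\xi)=\sum_{B\in\xi}\mu(B)\,D(\Lambda\rho_B|\one).
\]
Since $U_t\rho_B=\rho_{T_t^{-1}B}$, the number $I(\xi)-I(T_t^{-1}\xi)$
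is the mean entropy production in time $t$ when the system starts in an
atom of $\xi$. We bound it by the Kolmogorov--Sinai entropy. For
conditional expectations a relation between these quantities appears in
\cite{GP}. The hypothesis (\ref{e21}) below is the `less noisy' order of
information theory \cite{KM}.

\begin{prop}\label{p21}
Let $t>0$ and suppose that
\begin{equation}\label{e21}
D(\Lambda U_t\rho|\Lambda U_t\sigma)\leq D(\Lambda\rho|\Lambda\sigma)
\end{equation}
for all densities $\rho$ and $\sigma$. Then
$I(\xi)-I(T_t^{-1}\xi)\leq h(T_t,\xi)$ for every partition $\xi$.
\end{prop}

\begin{proof}
Let $\xi'$ be a refinement of $\xi$. If $B\in\xi$, then
$\mu(B)\rho_B=\sum\mu(B')\rho_{B'}$, where the sum is over all
$B'\in\xi'$ with $B'\subset B$. Therefore
\[
I(\xi')-I(\xi)=\sum_{B\in\xi}\ \sum_{B'\in\xi',\,B'\subset B}
\mu(B')\,D(\Lambda\rho_{B'}|\Lambda\rho_B).
\]
In each term
$\Lambda\rho_{B'}\leq\frac{\mu(B)}{\mu(B')}\Lambda\rho_B$, so
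\begin{equation}\label{e22}
0\leq I(\xi')-I(\xi)\leq H(\xi')-H(\xi).
\end{equation}
The same identity together with (\ref{e21}) gives
\[
I(T_t^{-1}\xi')-I(T_t^{-1}\xi)\leq I(\xi')-I(\xi).
\]
Choose $\xi'=\xi_n=\bigvee_{k=0}^{n-1}T_t^{-k}\xi$. Since $\xi_{n+1}$
refines both $\xi_n$ and $T_t^{-1}\xi_n$, we obtain from (\ref{e22})
that
\begin{align*}
I(\xi)-I(T_t^{-1}\xi)&\leq I(\xi_n)-I(T_t^{-1}\xi_n)\\
&\leq I(\xi_{n+1})-I(T_t^{-1}\xi_n)\leq H(\xi_{n+1})-H(\xi_n).
\end{align*}
The right hand side converges to $h(T_t,\xi)$.
\end{proof}

\begin{cor}\label{c22}
Let $s>0$. Suppose that $\Lambda$ is injective, that {\rm(\ref{e21})}
holds for all $t\in s\N$ and that $\Lambda U_{ns}\rho\to\one$ in
$L_2(X)$ for every density $\rho$. Then $h(T_s,\xi)>0$ for every
non-trivial partition $\xi$.
\end{cor}

\begin{proof}
Suppose $h(T_s,\xi)=0$. Then $h(T_{ns},\xi)\leq n\,h(T_s,\xi)=0$ for all
$n\in\N$. Proposition~\ref{p21} and the inequality $x\log x\leq x^2-x$
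give
\[
I(\xi)\leq I(T_{ns}^{-1}\xi)
\leq\sum_{B\in\xi}\mu(B)\,\|\Lambda U_{ns}\rho_B-\one\|_2^2 .
\]
Hence $I(\xi)=0$ and $\Lambda\rho_B=\one=\Lambda\one$ for all $B\in\xi$.
By injectivity $\xi$ is trivial.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t2}}]
`(i)$\Rightarrow$(ii)'. This is Theorem~\ref{tGMC}.

`(ii)$\Rightarrow$(iii)'. By Jensen's inequality a Markov operator does
not increase relative entropy. Apply this to $W_t$.

`(iii)$\Rightarrow$(i)'. Use Corollary~\ref{c22} with $s=1$.
\end{proof}

\section{Profiles}\label{S3}

A {\bf binary group} is a finite dimensional vector space $A$ over
$\F_2$. If $\nu$ is a probability measure on $A$ and $\chi$ is a
character, then $\hat\nu(\chi)=\sum_{x\in A}\chi(x)\nu(\{x\})$ is real.
We call $\nu$ {\bf dyadic} if all its values are dyadic rationals.
Equivalently, $\nu$ is the law of a function of finitely many
independent fair bits. A {\bf profile} on $A$ is a sequence
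$(\nu_n)_{n\in\Z}$ of dyadic probability measures such that
$\hat\nu_{n+1}\leq\hat\nu_n$ for all $n$ and, for some $N\in\N$, the
measure $\nu_n$ equals $\delta_0$ if $n\leq-N$ and is uniform if
$n\geq N$. In particular $0\leq\hat\nu_n\leq1$. The {\bf weight} of a
character $\chi=(\chi_s)$ of a power of $A$ is the number of non-trivial
components $\chi_s$.

Let $m\in\N$ and $L=2^m$. We identify $\F_2^m$ with $\{0,\ldots,L-1\}$
by binary expansion. For $0\leq d<m$ let $P(m,d)$ be the space of
polynomial functions $\F_2^m\to\F_2$ of degree at most $d$. Its
dimension is $\sum_{i\leq d}\binom mi$, and its annihilator for the
pairing $\sum_sf(s)g(s)$ is $P(m,m-d-1)$. The values of a uniformly
distributed element of $P(m,d)$ at any $2^d$ distinct points are
independent fair bits. For these facts see \cite{MS}, Chapter~13. We
also need the following theorem.

\begin{thm}[\cite{BKS}, Theorem~1]\label{tBKS}
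There exists a $c_0>0$ with the following property. Let $0\leq d<m$ and
suppose that $f\colon\F_2^m\to\F_2$ differs from every element of
$P(m,m-d-1)$ in at least $k$ points. If $F$ is a uniformly distributed
affine subspace of dimension $m-d$, then
\[
\Prob\Big(\sum_{s\in F}f(s)\neq0\Big)\geq\min(2^{-d-1}k,\,c_0).
\]
\end{thm}

The first lemma compares two integers by a polynomial of small degree.
It will be essential that the error probability does not depend on the
integers.

\begin{lemma}\label{l32}
Let $b,q\in\N$, $m=q^2$ and $\tau\in\Z$. Then there exists a polynomial
$Q^\tau(s,r)$ over $\F_2$, in $s\in\F_2^m$ and finitely many further
variables $r$, of total degree at most $3bq$, such that
\[
\Prob\big(Q^\tau(s,r)\neq\one_{[s\geq\tau]}\big)=2^{-b}
\]
for all $s$, where $r$ is uniformly distributed.
\end{lemma}

\begin{proof}
Set $Q_{q+1}=1+r_1\cdots r_b$. If $\tau\leq0$ take $Q^\tau=Q_{q+1}$, and
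if $\tau\geq2^m$ take $Q^\tau=1+Q_{q+1}$. Otherwise split $s$ and $\tau$
into blocks $s_1,\ldots,s_q$ and $\tau_1,\ldots,\tau_q$ of $q$ digits,
starting with the most significant ones. By downward induction we define
a polynomial $Q_i$ which decides, with error probability exactly
$2^{-b}$, whether $(s_i,\ldots,s_q)\geq(\tau_i,\ldots,\tau_q)$ in the
lexicographic order. The polynomial $Q_{q+1}$ does so for the empty
words.

Let $Z$ be a $b\times q$ matrix of new variables and set
$v=Z(s_i+\tau_i)\in\F_2^b$. Fix $v_0\in\F_2^b\setminus\{0\}$. The
function $g=\one_{[s_i>\tau_i]}$ is a polynomial of degree at most $q$.
Define
\[
Q_i=\one_{[v=0]}\,Q_{i+1}+\one_{[v=v_0]}\,(1+Q_{i+1})
+\one_{[v\notin\{0,v_0\}]}\,g .
\]
If $s_i=\tau_i$, then $v=0$ and $Q_i=Q_{i+1}$, as required. If
$s_i\neq\tau_i$, then the correct answer is $g$, and $v$ is uniform and
independent of $Q_{i+1}$. Exactly one of $Q_{i+1}$ and $1+Q_{i+1}$
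differs from $g$, so the error probability is again $2^{-b}$. Finally
$\deg Q_i\leq2b+\max(q,\deg Q_{i+1})$. Take $Q^\tau=Q_1$.
\end{proof}

We now move a profile across a long block while staying inside a small
subgroup.

\begin{prop}\label{p33}
Let $(\nu_n)$ be a profile on a non-trivial binary group $A$. Let
$w\in\N$ and $\varepsilon>0$. Then for arbitrarily large powers $L$ of
$2$ there exist a subgroup $C$ of $A^{\{0,\ldots,L-1\}}$ and dyadic
probability measures $\kappa_{-L},\ldots,\kappa_{-1}$ on $C$ with the
following properties.
\begin{itemize}
\item[\rm(a)] $\log|C|\leq\varepsilon L$.
\item[\rm(b)] Any $w$ distinct coordinates of a uniformly distributed
element of $C$ are independent and uniform on $A$.
\item[\rm(c)] $\hat\kappa_{-L}\geq\hat\kappa_{-L+1}\geq\ldots\geq
\hat\kappa_{-1}\geq0$.
\item[\rm(d)] If $\chi$ has weight at most $w$ and $-L\leq p\leq-1$,
then
\[
\Big|\hat\kappa_p(\chi)-\prod_{s=0}^{L-1}\hat\nu_{p+s}(\chi_s)\Big|
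\leq\varepsilon .
\]
\end{itemize}
\end{prop}

\begin{proof}
Write $A=\F_2^a$ and let $N$ be as in the definition of a profile. Fix
$b\in\N$ such that $\theta=2^{-b}$ satisfies
$(1+w+2Nw)\theta\leq\varepsilon$. For a large integer $q$ set
\[
m=q^2,\quad L=2^m,\quad d=\lfloor m/4\rfloor,\quad
\ell=\lceil2\log_2m\rceil,\quad k=2^\ell .
\]
So $m^2\leq k<2m^2$. Let $C=P(m,d)^a$, regarded as a group of functions
$\F_2^m\to A$. If $q$ is large, then (a) and (b) hold and $w\leq k$.

\step1
We construct random elements of $C$ whose Fourier coefficients are
monotone at all characters of weight at most $k$.

There are $n_0\in\N$ and a map
$\Phi\colon\{-N,\ldots,N\}\times\F_2^{n_0}\to A$ such that
$\Phi(j,\cdot)$ has law $\nu_j$ under the uniform measure. For
$p\in\Z$ define
\[
Z_p(s,r)=\Phi\Big(-N+\#\{i:-N<i\leq N,\ Q^{i-p}(s,r^{(i)})=1\},\ r'\Big),
\]
where $r$ consists of the disjoint sets of variables $r^{(i)}$ and $r'$.
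By Lemma~\ref{l32}, for fixed $s$ and uniform $r$ the law of $Z_p(s,r)$
is $\lambda_{p+s}$, where
\[
\lambda_n=\E\,\nu_{j_n},\qquad j_n=-N+\sum_{-N<i\leq N}B_i .
\]
Here the $B_i\in\{0,1\}$ are independent, with mean $1-\theta$ if
$i\leq n$ and mean $\theta$ if $i>n$. The variable $j_n$ increases
stochastically with $n$, and $\nu_{j_n}=\nu_n$ with probability at least
$1-2N\theta$. Hence
\begin{equation}\label{e31}
0\leq\hat\lambda_{n+1}\leq\hat\lambda_n\leq1
\quad\text{and}\quad|\hat\lambda_n-\hat\nu_n|\leq2N\theta .
\end{equation}

Each coordinate of $Z_p$ is a function of $2N+n_0$ bits, and each of
these bits is a polynomial of degree at most $3bq$. So the coordinates
of $Z_p$ have degree at most $3bq(2N+n_0)$. Substitute for the variables
in $r$ independent uniformly distributed elements of $P(m,\ell)$. This
gives a random function $z_p\colon\F_2^m\to A$ of degree at most
$3bq(2N+n_0)\ell=O(q\log q)$. Therefore $z_p\in C$ if $q$ is large. The
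values of $z_p$ at any $k$ distinct points are independent. Consequently
\begin{equation}\label{e32}
\psi_p(\chi):=\E\,\chi(z_p)=\prod_s\hat\lambda_{p+s}(\chi_s)
\end{equation}
if $\chi$ has weight at most $k$.

\step2
Call a character of $C$ {\em heavy} if it is not the restriction of a
character of weight at most $k$. We construct a noise which damps the
heavy characters.

Let $u\in P(m,d)$ be the product of $d$ independent uniformly
distributed affine functions on $\F_2^m$. Let $x$ be uniform on $A$ and
independent of $u$. Let $\zeta\in C$ be the sum of $\theta2^d$
independent copies of the function $s\mapsto u(s)x$. Every character has
the form $\chi(z)=(-1)^{\sum_sf(s)\cdot z(s)}$ with
$f\colon\F_2^m\to\F_2^a$. Averaging first over $x$ gives
\[
\beta(\chi):=\E\,\chi(\zeta)
=\Prob\Big(\sum_su(s)f(s)=0\Big)^{\theta2^d}\in[0,1].
\]
Since $\Prob(u(s)=1)=2^{-d}$ for all $s$, we have
\begin{equation}\label{e33}
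\beta(\chi)\geq(1-w2^{-d})^{\theta2^d}\geq1-w\theta
\end{equation}
if $\chi$ has weight at most $w$.

Suppose that $\chi$ is heavy. Adding elements of $P(m,m-d-1)$ to the
coordinates of $f$ does not change $\chi$ on $C$. So some coordinate of
$f$ differs from every element of $P(m,m-d-1)$ in more than $k/a$
points. With probability at least $\frac12$ the $d$ affine functions
have independent linear parts. Conditionally on this event, $u$ is the
indicator function of a uniformly distributed affine subspace of
dimension $m-d$. By Theorem~\ref{tBKS} the probability that
$\sum_su(s)f(s)\neq0$ is at least $2^{-d-2}k/a$ if $q$ is large. Hence
\begin{equation}\label{e34}
\beta(\chi)\leq\exp\Big(-\frac{\theta m^2}{4a}\Big)\leq L^{-2}
\end{equation}
for all heavy $\chi$, again if $q$ is large.

\step3
Take $\zeta$ independent of $z_p$ and let $\mu_C$ be the uniform measure
on $C$. For $-L\leq p\leq-1$ define the dyadic probability measure
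\[
\kappa_p=(1-\theta)\,{\rm law}(z_p+\zeta)
+\theta\Big(\frac{|p|}L\,\delta_0+\Big(1-\frac{|p|}L\Big)\mu_C\Big).
\]
If $\chi$ is a non-trivial character of $C$, then
\[
\hat\kappa_p(\chi)=(1-\theta)\,\beta(\chi)\,\psi_p(\chi)
+\frac{\theta|p|}L .
\]
If $\chi$ is not heavy, then both terms are non-negative and
non-increasing in $p$ by (\ref{e31}) and (\ref{e32}). If $\chi$ is
heavy, then the first term has modulus at most $L^{-2}$ by (\ref{e34}).
The second term is at least $\theta/L$ and drops by $\theta/L$ when $p$
increases by one. So (c) holds once $\theta L\geq2$.

Finally, if $\chi$ has weight at most $w$, then
$|\hat\kappa_p(\chi)-\beta(\chi)\psi_p(\chi)|\leq\theta$. By
(\ref{e31}), (\ref{e32}) and (\ref{e33}) the left hand side in (d) is at
most $\theta+w\theta+2Nw\theta\leq\varepsilon$.
\end{proof}

\section{Recoding}\label{S4}

Let $(\nu_n)$ be a profile on a binary group $A$. Provide $A^\Z$ with
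the Haar measure. Let $S$ be the shift $(Sx)_n=x_{n+1}$ and set
$Vf=f\circ S$. Let $M$ be the operator of convolution with
$\bigotimes_n\nu_n$. On any probability space we write
$\Theta f=(\int f)\one$. For every character $\chi=(\chi_i)$ of $A^\Z$
one has
\[
V^{-n}MV^n\chi=\Big(\prod_i\hat\nu_{i+n}(\chi_i)\Big)\chi .
\]
So the operators $V^{-n}MV^n$ are commuting self-adjoint Markov
operators. In the order of quadratic forms they decrease with $n$ and
lie between $\Theta$ and the identity. They preserve the algebra
$\ce(w)$ of all functions of $x_{-w},\ldots,x_w$. On $\ce(w)$ they are
equal to the identity if $n\leq-w-N$ and to $\Theta$ if $n\geq w+N$.

The next proposition approximates this structure by a coding of a
process with small entropy. It also halves the time step, which will
produce a flow in the limit. Objects associated with a second group $A'$
carry a prime.

\begin{prop}\label{p41}
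Let $(\nu_n)$ be a profile on a non-trivial binary group $A$. Let
$w\in\N$ and $\varepsilon>0$. Then there exist a non-trivial binary
group $A'$ with a profile, a partition $\alpha$ of $A'$ and a continuous
map $\pi\colon(A')^\Z\to A^\Z$ with $\pi\circ(S')^2=S\circ\pi$, such
that the following holds for all $f,g\in\ce(w)$, where $Jf=f\circ\pi$.
\begin{itemize}
\item[\rm(a)] The point $\pi(y)$ depends only on the atoms of $\alpha$
which contain the $y_p$, and $H(\alpha)\leq\varepsilon$ for the uniform
measure on $A'$.
\item[\rm(b)] $|\int Jf-\int f|\leq\varepsilon\|f\|_1$.
\item[\rm(c)] $|(V'Jf,Jg)-\frac12(f,g)-\frac12(Vf,g)|
\leq\varepsilon\|f\|_2\|g\|_2$.
\item[\rm(d)] $\|M'Jf-JMf\|_2\leq\varepsilon\|f\|_2$.
\end{itemize}
\end{prop}

\begin{proof}
The space $\ce(w)$ has a finite basis of characters. So it suffices to
make $H(\alpha)$, and the left hand sides in (b)--(d) for characters $f$
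and $g$, arbitrarily small.

Let $\delta\in(0,1)$. Fix a power $\gamma\geq2$ of $2$ with
$e^{-\gamma}<\delta$. Apply Proposition~\ref{p33} with $2w+3$ and
$\delta/\gamma$ in place of $w$ and $\varepsilon$, and with $L$ large.
Set $A'=A_0\times C$, where $A_0$ is a binary group with $L/\gamma$
elements. Write $\bar p=\lceil p/2\rceil$ for $p\in\Z$. By
Proposition~\ref{p33}(c) we can define a profile on $A'$ by
\[
\nu'_p=\begin{cases}
\delta_0&\text{if }\bar p<-L,\\
\delta_0\otimes\kappa_{\bar p}&\text{if }-L\leq\bar p\leq-1,\\
\text{the uniform measure}&\text{if }\bar p\geq0 .
\end{cases}
\]
Let $y=((u_p,c_p))_{p\in\Z}\in(A')^\Z$. Call $p$ a {\em marker} if
$u_p=0$. This has probability $\gamma/L$. If the interval
$(2n-2L,2n]$ contains a marker, let $p$ be the largest one and set
\[
\pi(y)_n=c_p(n-\bar p).
\]
Otherwise set $\pi(y)_n=0$. Then $\pi$ is continuous and
$\pi\circ(S')^2=S\circ\pi$.

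Let $\alpha$ consist of the singletons $\{(0,c)\}$ with $c\in C$ and the
complement of their union. Then $\pi$ has the dependence stated in (a),
and
\[
H(\alpha)=\frac\gamma L\log|C|+o(1)\leq\delta+o(1)
\]
as $L\to\infty$.

For $-L\leq p\leq-2w-3$ let $G_p$ be the event that $p$ is a marker and
$(p,2w+2]$ contains no marker. These events are disjoint and
$\Prob(G_p)=\frac\gamma L(1-\frac\gamma L)^{2w+2-p}$. The sums of these
probabilities over the even $p$ and over the odd $p$ both tend to
$(1-e^{-\gamma})/2$. So for large $L$ both sums are within $\delta/2$ of
$\frac12$, and $G=\bigcup G_p$ has probability at least $1-\delta$.

On $G_p$ we have $\pi(y)_n=c_p(n-\bar p)$ for $|n|\leq w+1$. By
Proposition~\ref{p33}(b) these symbols are independent and uniform,
conditionally on $G_p$. Moreover, if $y\in G_p$ and $|n|\leq w$, then
$\pi(S'y)_n$ equals $\pi(y)_n$ for even $p$ and $\pi(y)_{n+1}$ for odd
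$p$. Hence for characters the left hand sides in (b) and (c) are at most
$2\delta$.

It remains to consider (d). Let $\chi\in\ce(w)$ be a character. Then
$M\chi=\lambda\chi$ with $\lambda=\prod_n\hat\nu_n(\chi_n)$. For $p$ as
above let $F_p$ be the event that $p$ is a marker and $(p,-2]$ contains
no marker. The $F_p$ are disjoint and $G_p\subset F_p$. Define
\[
\chi^p(c)=\prod_{|n|\leq w}\chi_n(c(n-\bar p))
\quad\text{and}\quad
\varphi(y)=\sum_p\one_{F_p}(y)\,\chi^p(c_p).
\]
Then $|\varphi|\leq1$ and $\varphi=J\chi$ on $G$, so
$\|\varphi-J\chi\|_2\leq2\sqrt\delta$. The convolution $M'$ does not
change $u_i$ for $i\leq-2$. Therefore the term with index $p$ in
$\varphi$ is an eigenfunction of $M'$ with eigenvalue
$\hat\kappa_{\bar p}(\chi^p)$. By Proposition~\ref{p33}(d) this number
is within $\delta$ of $\lambda$. Hence
$\|M'\varphi-\lambda\varphi\|_2\leq\delta$ and
$\|M'J\chi-JM\chi\|_2\leq\delta+4\sqrt\delta$.
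\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t1}}]
We apply Proposition~\ref{p41} infinitely often.

\step1
Start with $A_1=\F_2$ and the profile which is $\delta_0$ for $n<0$ and
uniform for $n\geq0$. Suppose that $A_j$, its profile and an algebra
$\ce_j=\ce(w_j)$ on $X_j=A_j^\Z$ have been chosen, where $w_1=1$. Let
$\mu_j$ be the Haar measure and let $V_j$ and $M_j$ be the associated
operators. For $t\in2^{-j}\Z$ set
\[
U^j_t=V_j^{2^jt}\quad\text{and}\quad M^j_t=U^j_{-t}M_jU^j_t .
\]
Choose an integer $t_j$, larger than $j$ and all earlier $t_i$, such
that
\begin{equation}\label{e41}
M^j_{-t_j}f=f\quad\text{and}\quad M^j_{t_j}f=\Theta f
\end{equation}
for all $f\in\ce_j$. For $f\in\ce_j$ let $r^f_j\colon[0,1]\to\mathbb C$
be the piecewise linear interpolation of the function
$t\mapsto(U^j_tf,f)$ on $2^{-j}\Z\cap[0,1]$.

Proposition~\ref{p41}, with $\varepsilon=4^{-j}$ and $w$ large, gives
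$A_{j+1}$, a partition $\alpha_j$ with $H(\alpha_j)\leq4^{-j}$, a map
$\pi_j\colon X_{j+1}\to X_j$ and an operator $J_j$. We have
$J_jU^j_t=U^{j+1}_tJ_j$ for $t\in2^{-j}\Z$, and for all $f\in\ce_j$
\begin{align}
\Big|\int J_jf-\int f\Big|&\leq4^{-j}\|f\|_1,\label{e42}\\
|(U^{j+1}_tJ_jf,J_jf)-r^f_j(t)|&\leq4^{-j}\|f\|_2^2
&&(t\in2^{-j-1}\Z\cap[0,1]),\label{e43}\\
\|M^{j+1}_tJ_jf-J_jM^j_tf\|_2&\leq4^{-j}\|f\|_2
&&(t\in2^{-j}\Z,\ |t|\leq t_j).\label{e44}
\end{align}
Indeed, (\ref{e43}) follows from (b) applied to $\overline f\,U^j_tf$ if
$t\in2^{-j}\Z$, and from (c) applied to a translate of $f$ and to $f$
otherwise. The bound (\ref{e44}) is (d) applied to $U^j_tf$. Finally
choose $w_{j+1}$ so large that
\begin{equation}\label{e45}
J_jU^j_t\ce_j\subset\ce_{j+1}\qquad(t\in2^{-j}\Z,\ |t|\leq j).
\end{equation}

\step2
We construct the flow. Let $X$ be the inverse limit of the spaces $X_j$
under the maps $\pi_j$. It is a totally disconnected compact metrizable
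space. Every dyadic rational $t$ defines a homeomorphism $T_t$ of $X$,
which acts on $X_j$ as the shift by $2^jt$ places for all large $j$. Set
$U_tf=f\circ T_t$.

Let $0\leq f\in\ce_j$. By (\ref{e42}) the integrals of the pullbacks of
$f$ to the $X_i$ with $i\geq j$ lie between $\frac12\int f\,d\mu_j$ and
$2\int f\,d\mu_j$, and they converge. If the pullback of $f$ to $X$
vanishes, then by compactness so does its pullback to some $X_i$, and
hence $f=0$. We may therefore regard $\ce_1\subset\ce_2\subset\ldots$ as
algebras of functions on $X$. By (\ref{e45}) their union $\ce$ is the
algebra of all locally constant functions. The formula
$\int f\,d\mu=\lim_j\int f\,d\mu_j$ for $f\in\ce$ defines a probability
measure $\mu$ on $X$, which is invariant under the $T_t$. There is a
constant $c$ such that
\begin{equation}\label{e46}
\Big|\int f\,d\mu-\int f\,d\mu_j\Big|\leq c\,4^{-j}\int|f|\,d\mu_j
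\qquad(f\in\ce_j),
\end{equation}
and $\frac12\mu_j\leq\mu\leq2\mu_j$ on the non-negative functions in
$\ce_j$. In particular $\mu$ is not a point mass.

Let $f\in\ce$. By (\ref{e43}) the continuous functions $r^f_j$ converge
uniformly on $[0,1]$. The limit equals $(U_tf,f)$ at dyadic $t$. Hence
$U_tf\to f$ in $L_2(X)$ as $t\to0$ through the dyadic rationals. So $U$
extends to a unitary $C_0$-group on $L_2(X)$. Strong limits of Koopman
operators are again multiplicative on $L_\infty(X)$. Thus we have a
continuous action of $\R$ on the measure algebra, and by \cite{Mac} such
an action is induced by a measurable measure-preserving flow on a
standard model of $(X,\mu)$.

\step3
We show that the entropy vanishes. Let $\xi$ be a finite partition of
$X$ into clopen sets. Let $\tilde\alpha_j$ be the partition of $X$
according to the atom of $\alpha_j$ which contains the zeroth symbol of
the component in $X_{j+1}$. Then
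\[
H_\mu(\tilde\alpha_j)
\leq-\sum_{B\in\tilde\alpha_j}\mu(B)\log\mu_{j+1}(B)
\leq2H(\alpha_j)\leq2\cdot4^{-j}.
\]
For large $j$ the partition $\xi$ depends only on the component in
$X_j$. By Proposition~\ref{p41}(a) it is then measurable with respect to
the factor of $T_{2^{-j-1}}$ generated by $\tilde\alpha_j$. Hence
\[
h(T_1,\xi)\leq2^{j+1}H_\mu(\tilde\alpha_j)\leq2^{2-j}.
\]
So $h(T_1,\xi)=0$. Since the clopen sets generate the Borel
$\sigma$-algebra, the flow has zero entropy.

\step4
We pass to the limit in the operators $M^j_t$. Let $f\in\ce$ and let $t$
be dyadic. By (\ref{e44}) the functions $M^j_tf\in\ce_j$ converge in
$L_2(X)$. Denote the limit by $\widetilde M_tf$. After enlarging $c$ we
have
\begin{equation}\label{e47}
\|\widetilde M_tf-M^j_tf\|_2\leq c\,4^{-j}\|f\|_2
\qquad(f\in\ce_j,\ t\in2^{-j}\Z,\ |t|\leq t_j).
\end{equation}
If $f_j,g_j\in\ce_j$ converge in $L_2(X)$ to $f$ and $g$, then
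$\int f_j\overline{g_j}\,d\mu_j\to(f,g)$ by (\ref{e46}). Therefore the
$\widetilde M_t$ extend to self-adjoint Markov operators on $L_2(X)$
with
\[
\Theta\leq\widetilde M_t\leq\widetilde M_s\leq{\rm Id}\quad(s\leq t)
\qquad\text{and}\qquad\widetilde M_t=U_{-t}\widetilde M_0U_t .
\]
They commute, because the identity $(M^j_sf,M^j_tg)=(M^j_tf,M^j_sg)$
passes to the limit. Define $\widetilde M_t=U_{-t}\widetilde M_0U_t$ for
all $t\in\R$. By strong continuity these properties persist.

It follows from (\ref{e41}) and (\ref{e47}) that
$\widetilde M_{-t_j}f\to f$ and $\widetilde M_{t_j}f\to\Theta f$ for all
$f\in\ce$. By density and monotonicity,
\begin{equation}\label{e48}
\lim_{t\to-\infty}\widetilde M_t={\rm Id}
\quad\text{and}\quad\lim_{t\to\infty}\widetilde M_t=\Theta
\end{equation}
in the strong operator topology.

\step5
Define, as strong integrals,
\[
\Lambda_t=\frac12\int_\R e^{-|r|}\,\widetilde M_{t+r}\,dr
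\quad\text{and}\quad\Lambda=\Lambda_0 .
\]
The $\Lambda_t$ are commuting self-adjoint Markov operators, they are
non-negative as quadratic forms, and $\Lambda U_t=U_t\Lambda_t$. If
$\Lambda f=0$, then $(\widetilde M_rf,f)=0$ for all $r$, so $f=0$ by
(\ref{e48}). Thus $\Lambda$ is injective, and by self-adjointness it has
dense range.

Let $s<t$ and set $\Delta=\Lambda_s-\Lambda_t\geq0$. Since $\Delta$
commutes with $\Lambda_t$,
\[
\Lambda_s^2-\Lambda_t^2=\Delta^2+2\Delta\Lambda_t\geq\Delta^2 .
\]
If $\Delta f=0$, then $r\mapsto(\widetilde M_rf,f)$ has period $t-s$. By
(\ref{e48}) this forces $\|f\|_2=|\int f|$, so $f$ is constant. Now let
$\rho\neq\one$ be a density and set $f=\rho-\one$. Then
\[
\|\Lambda U_t\rho-\one\|_2=\|\Lambda_tf\|_2<\|\Lambda_sf\|_2
=\|\Lambda U_s\rho-\one\|_2 ,
\]
and $\Lambda_tf\to\Theta f=0$ as $t\to\infty$. This proves (\ref{eH}).

Finally, $(U_tf,\Lambda g)=(\Lambda U_tf,g)\to0$ for all $f,g\in L_2(X)$
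with $\int f=0$. So the flow is mixing. As $\mu$ is not a point mass, it
is non-atomic.
\end{proof}

\begin{remark}
In this example $(W_t)_{t\geq0}$ is a contraction semigroup with
$W_t\one=W_t^*\one=\one$ which converges strongly to $\Theta$. By
Corollary~\ref{c22} there is no $t>0$ for which $W_t$ preserves
positivity. So the positivity of $W_t$ does not follow from the other
requirements in the definition of intrinsic randomness.
\end{remark}

\begin{remark}
Theorem~\ref{t1} concerns the quadratic $H$-function, which is the one
associated with a Lyapunov variable. We do not know whether a flow with
zero entropy can have a $\Lambda$-transformation for which also the
Boltzmann functional $t\mapsto D(\Lambda U_t\rho|\one)$ is
non-increasing for every density $\rho$.
\end{remark}

\end{document}
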